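\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\lm}{\mathcal{L}^1_m}

\title{A Maximum Principle for Continuously Increasing Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a uniformly random word containing $m$ copies of each of $1,\ldots,n$, and let $L^1(\pi)$ be the largest $k$ such that $12\cdots k$ is a subsequence of $\pi$. Clifton, Deb, Huang, Spiro, and Yoo expressed $\lim_{n\to\infty}\E[L^1(\pi)]$ through the zeroes of the truncated exponential series, and showed that it is within $O(e^{-\beta m})$ of $m+1-\frac{1}{m+2}$ for some $\beta>0$. We give a short proof of both statements from one integral equation and a maximum principle. The estimate needs no information about the zeroes, and it holds with error at most $e^{-m}$ for every $m$. We also shorten the proof of their theorem on subsequences $i(i+1)\cdots j$ with arbitrary $i$, and find the constant in its second term.
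\end{abstract}

\section{Introduction}
\subsection{Main Results}

For positive integers $m$ and $n$, a \textit{multiset permutation} is an arrangement of $m$ copies of each of the letters $1,\ldots,n$, and $\Sym_{m,n}$ is the set of all such arrangements. A subsequence of the form $i(i+1)\cdots j$ is called \textit{continuously increasing}. We write $L_{m,n}(\pi)$ for the greatest length of such a subsequence of $\pi\in\Sym_{m,n}$, and $L^1_{m,n}(\pi)$ for the greatest length of one that begins with $1$. For instance, $\pi=23143241$ has $L_{2,4}(\pi)=3$ and $L^1_{2,4}(\pi)=2$. From now on $\pi$ is a uniformly random element of $\Sym_{m,n}$.

Our main purpose is to give a simple proof of the following theorem of Clifton, Deb, Huang, Spiro, and Yoo \cite[Theorem 1.1]{CDHSY}. In their version, the right side of (b) is $O(e^{-\beta m})$ for some absolute constant $\beta>0$.

\begin{thm}\label{thm:one}
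Let $m\ge1$, and let $\alpha_1,\ldots,\alpha_m$ be the zeroes of $E_m(x):=\sum_{k=0}^m x^k/k!$.
\begin{itemize}
\item[\textup{(a)}] The limit $\lm:=\lim_{n\to\infty}\E[L^1_{m,n}(\pi)]$ exists, and
\[\lm=-1-\sum_{i=1}^m\alpha_i^{-1}e^{-\alpha_i}.\]
\item[\textup{(b)}] We have
\[\left|\lm-\left(m+1-\frac1{m+2}\right)\right|\le e^{-m}.\]
\end{itemize}
\end{thm}

The idea is to regard $1+\lm$ as the value at $t=1$ of a function $U$ satisfying
\[\int_0^t(1-x)^m\,U(t-x)\,dx=t.\]
A maximum principle shows that every approximate solution of this equation is close to $U$. Substituting a sum of exponentials, which is an exact solution, gives (a). Substituting a linear function, which is an approximate one, gives (b).

The same model also handles $L_{m,n}(\pi)$. For $n\ge2$, let $\Gamma^{-1}(n)$ be the number $g>2$ with $\Gamma(g)=n$.

\begin{thm}\label{thm:two}
Fix $m$ and put $g=\Gamma^{-1}(n)$. As $n\to\infty$,
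\[\E[L_{m,n}(\pi)]=g+(1+o(1))\frac{\log m}{\log g}\,g\qquad\text{if }m\ge2,\]
while $g-4-o(1)\le \E[L_{1,n}(\pi)]\le g-1+o(1)$.
\end{thm}

In particular $|\E[L_{m,n}(\pi)]-g|=\Theta\bigl(1+\frac{\log m}{\log g}g\bigr)$, with absolute implied constants, once $n$ is large in terms of $m$. This is \cite[Theorem 1.3]{CDHSY}. The absolute value matters only for $m=1$, where the difference is negative.

\subsection{History and Related Work}

The statistic $L^1_{m,n}$ comes from a card guessing game. A player who is told only whether each guess is right may guess $1$ until it is right, then $2$ until it is right, and so on, and $L^1_{m,n}$ is essentially the resulting score. Diaconis, Graham, He, and Spiro \cite{DGHS} conjectured that its expectation is asymptotic to $m$ when $n$ is large in terms of $m$, and Theorem~\ref{thm:one} settled this.

The proof of part (a) in \cite{CDHSY} applies generating functions to an enumeration of Horton and Kurn \cite{HK}. Part (b) is then deduced from (a) by the method of Conrey and Ghosh \cite{CG}. One splits the zeroes of $E_m$ into two classes, bounds their moduli, expands $1/(e^x-E_m(x))$ as a series, and inserts the power sums evaluated by Zemyan \cite{Zem}. That argument yields exponents $\beta<1-\log2$.

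The closest work to ours is that of El Maazouz and Pitman \cite{EP}. They related $L^1_{m,n}$ to a renewal process with beta$(1,m)$ jumps, and they computed the mean function of that process on $[0,1]$ in terms of the $\alpha_i$, which gives a second proof of (a). The continuous model below and the formula for $U$ are theirs. Our derivation of that formula is a Laplace transform version of the partial fraction computation in \cite{CDHSY}, arranged so that neither the Horton--Kurn formula nor the simplicity of the zeroes is needed.

The main simplification is in part (b), where to our knowledge the argument is new. It draws on two familiar ideas from renewal theory. The linear function we compare with is the classical two-term approximation to a renewal function \cite[Chapter XI]{Fel}. The classical limit theorem does not suffice here, since it concerns a fixed jump distribution as $t\to\infty$, whereas we have $t=1$ and a distribution that changes with $m$. Our maximum principle supplies the required uniformity. It is an analytic form of the idea that a lower bound on the hazard rate forces exponential convergence; see Lindvall \cite{Lin} and Berenhaut and Lund \cite{BL}. We use no theorem from any of these works.

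For Theorem~\ref{thm:two} we keep the union bound and the independent blocks of \cite{CDHSY}. Their construction of error-correcting codes and the accompanying inclusion--exclusion are replaced by one use of Jensen's inequality.

\subsection{Preliminaries}

Fix $m$. For every integer $k\ge1$, place $m$ points labeled $k$ in $[0,1]$, all points being uniform and independent. Reading the labels that are at most $n$ from left to right produces a uniform element of $\Sym_{m,n}$, which we take as $\pi$.

Set $T_0=0$, and let $T_{k+1}$ be the first point labeled $k+1$ to the right of $T_k$, with $T_{k+1}=\infty$ if there is none. By induction, $T_k$ is the leftmost point at which an occurrence of $12\cdots k$ can end. Thus for $k\le n$ we have $L^1_{m,n}(\pi)\ge k$ exactly when $T_k\le1$. There are $m^k$ ways to select one point with each of the labels $1,\ldots,k$, and each selection is in increasing order with probability $1/k!$. Hence
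\begin{equation}\label{eq:union}
p_k:=\Pr[T_k\le1]\le\frac{m^k}{k!}.
\end{equation}
Define
\[U(t):=\sum_{k\ge0}\Pr[T_k\le t]\qquad(0\le t\le1).\]
The series converges uniformly by \eqref{eq:union}. Its terms are continuous, because for $k\ge1$ a finite $T_k$ is one of $m$ uniform points and so has no atoms. Therefore $U$ is continuous. Since $\E[L^1_{m,n}(\pi)]=p_1+\cdots+p_n$, the limit $\lm$ exists and
\begin{equation}\label{eq:limit}
\lm=U(1)-1.
\end{equation}

Finally, we write $(f*h)(t):=\int_0^tf(x)h(t-x)\,dx$, and we let $K$ be the polynomial $K(x):=(1-x)^m$.

\section{Proof of Theorem~\ref{thm:one}}

Both parts rest on two lemmas. The first records that every moment is spent waiting for exactly one letter.

\begin{lem}\label{lem:equation}
For $0\le t\le1$ we have $(K*U)(t)=t$.
\end{lem}
\begin{proof}
Let $I_k=[T_k,T_{k+1})\cap[0,t]$. For $0\le x\le t$, we have $T_k+x\in I_k$ exactly when $T_k\le t-x$ and no point labeled $k+1$ lies in $(T_k,T_k+x]$. The points labeled $k+1$ are independent of $T_k$, so this has probability $(1-x)^m\Pr[T_k\le t-x]$. Integrating over $x$, we see that $I_k$ has expected length
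\[\int_0^t(1-x)^m\Pr[T_k\le t-x]\,dx.\]
By \eqref{eq:union}, almost surely $T_k=\infty$ for large $k$, so the intervals $I_0,I_1,\ldots$ partition $[0,t]$. Now sum over $k$.
\end{proof}

The second is the maximum principle.

\begin{lem}\label{lem:max}
Let $D:[0,1]\to\mathbb{C}$ be continuous, let $r=K*D$, and let $C\ge0$. If
\[|r'(t)+mr(t)|\le C(1-t)^m\]
on $[0,1]$, then $|D(t)|\le Ce^{-mt}$ on $[0,1]$.
\end{lem}
\begin{proof}
Put $H(t)=e^{mt}D(t)$ and $\varphi(t)=e^{mt}(1-t)^m$. Then $\varphi(0)=1$, and on $[0,1)$ we have $\varphi>0$ and $\varphi'(t)=-mte^{mt}(1-t)^{m-1}\le0$. Differentiating $e^{mt}r(t)=\int_0^t\varphi(t-s)H(s)\,ds$ gives
\[H(t)=e^{mt}\bigl(r'(t)+mr(t)\bigr)+\int_0^t\bigl(-\varphi'(t-s)\bigr)H(s)\,ds.\]
Fix $b<1$, and let the maximum $M$ of $|H|$ on $[0,b]$ be attained at $t$. The last display shows that
\[M\le C\varphi(t)+M\bigl(1-\varphi(t)\bigr),\]
and so $M\le C$. Thus $|H|\le C$ on $[0,1)$, and by continuity also at $1$.
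\end{proof}

\subsection{Theorem~\ref{thm:one}(a): An Exact Solution}

Let $V(t)=-\sum_i\alpha_i^{-1}e^{-\alpha_it}$ for $t\ge0$. We verify that $(K*V)(t)=t$ using the Laplace transform $\widehat f(s)=\int_0^\infty f(t)e^{-st}\,dt$, with $s$ large. Expanding the polynomial $K$ gives
\[\widehat K(s)=\sum_{j=0}^m\binom mj\frac{(-1)^jj!}{s^{j+1}}=\frac{m!\,E_m(-s)}{s\,(-s)^m}.\]
Since $E_m'=E_{m-1}$, the logarithmic derivative of $s\mapsto E_m(-s)$ is
\[\sum_i\frac1{s+\alpha_i}=-\frac{E_{m-1}(-s)}{E_m(-s)}.\]
At $s=0$ this identity reads $\sum_i\alpha_i^{-1}=-1$. Therefore
\[\widehat V(s)=\frac1s\sum_i\left(\frac1{s+\alpha_i}-\frac1{\alpha_i}\right)=\frac1s\left(1-\frac{E_{m-1}(-s)}{E_m(-s)}\right)=\frac{(-s)^m}{s\cdot m!\,E_m(-s)}.\]
Thus $\widehat K(s)\widehat V(s)=s^{-2}$, which is the transform of $t$. The Laplace transform turns convolutions into products and is injective on continuous functions of at most exponential growth, so $(K*V)(t)=t$.

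By Lemma~\ref{lem:equation} we now have $K*(U-V)=0$ on $[0,1]$, and Lemma~\ref{lem:max} with $C=0$ gives $U=V$ there. Part (a) follows from \eqref{eq:limit}.\qed

\subsection{Theorem~\ref{thm:one}(b): An Approximate Solution}

Let $\ell(t)=(m+1)t+\frac{m+1}{m+2}$ and $D=U-\ell$. Direct integration gives
\[(K*\ell)(t)=t-\frac{1-(1-t)^{m+2}}{m+2}+\frac{1-(1-t)^{m+1}}{m+2}=t-\frac{t(1-t)^{m+1}}{m+2}.\]
By Lemma~\ref{lem:equation}, the function $r=K*D$ is therefore $r(t)=t(1-t)^{m+1}/(m+2)$, and
\[r'(t)+mr(t)=\frac{1-2t-mt^2}{m+2}\,(1-t)^m.\]
The fraction has absolute value at most $1$ on $[0,1]$, so Lemma~\ref{lem:max} gives $|D(1)|\le e^{-m}$. By \eqref{eq:limit} we have $D(1)=\lm-\bigl(m+1-\frac1{m+2}\bigr)$, which proves (b).\qed

\section{Proof of Theorem~\ref{thm:two}}

In this section $m$ is fixed and $n\to\infty$. We use the standard facts that $\psi:=\Gamma'/\Gamma$ is strictly increasing on $(0,\infty)$ and that $\psi(y)\sim\log y$ as $y\to\infty$. For $y\ge0$ let
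\[q(y):=\frac{nm^y}{\Gamma(y+1)}.\]
This function is strictly log-concave, starts at $q(0)=n>1$, and tends to $0$. So there is a unique $\lambda>0$ with $q(\lambda)=1$, and $q$ is at least $1$ on $[0,\lambda]$ and decreasing on $[\lambda,\infty)$. We have $\lambda\to\infty$, since $q(y)\to\infty$ with $n$ for each fixed $y$. Also $\lambda<n$ for large $n$, since $q(n)\to0$. We will show that $\E[L_{m,n}(\pi)]$ is within a constant of $\lambda$, and then estimate $\lambda$.

\subsection{The Upper Bound}

\begin{prop}\label{prop:upper}
We have $\E[L_{m,n}(\pi)]\le\lambda+o(1)$.
\end{prop}
\begin{proof}
There are at most $n$ continuously increasing words of length $k$ on the letters $1,\ldots,n$, and by symmetry each occurs in $\pi$ with probability $p_k$. Thus $\Pr[L_{m,n}(\pi)\ge k]\le q(k)$ by \eqref{eq:union}. As $\min\{1,q\}$ is non-increasing,
\[\E[L_{m,n}(\pi)]\le\sum_{k\ge1}\min\{1,q(k)\}\le\lambda+\int_\lambda^\infty q(y)\,dy.\]
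By log-concavity $q(y)\le e^{-A(y-\lambda)}$, where $A=\psi(\lambda+1)-\log m\to\infty$. The integral is therefore at most $1/A=o(1)$.
\end{proof}

\subsection{The Lower Bound}

The key point is that \eqref{eq:union} loses only a factor independent of $k$.

\begin{lem}\label{lem:jensen}
For all $k\ge1$ we have $p_k\ge e^{1-m}m^k/k!$.
\end{lem}
\begin{proof}
Given $T_0,\ldots,T_{i-1}\le1$, the gap $T_i-T_{i-1}$ exceeds $x\in[0,1-T_{i-1}]$ with probability $(1-x)^m$, so it has density $m(1-x)^{m-1}$ on that range. Let $\Delta=\{x\in[0,1]^k:\sum_i x_i\le1\}$, a simplex of volume $1/k!$, and let $X$ be uniform on $\Delta$. Then
\[p_k=\int_\Delta\prod_{i=1}^km(1-x_i)^{m-1}\,dx=\frac{m^k}{k!}\,\E\left[\exp\left((m-1)\sum_{i=1}^k\log(1-X_i)\right)\right].\]
Since $\Pr[X_i>y]=(1-y)^k$ for $0\le y\le 1$, the variable $-\log(1-X_i)$ is exponential with mean $1/k$. By Jensen's inequality the expectation is at least $e^{1-m}$.
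\end{proof}

\begin{prop}\label{prop:lower}
We have $\E[L_{m,n}(\pi)]\ge\lambda-3-o(1)$.
\end{prop}
\begin{proof}
Let $k=\lfloor\lambda\rfloor-2$, so that $q(k)=q(k+2)(k+1)(k+2)/m^2\ge k^2/m^2$. Choose $\lfloor n/k\rfloor\ge n/(2k)$ disjoint blocks of $k$ consecutive letters. Each block occurs in increasing order as a subsequence of $\pi$ with probability $p_k$, and these events are independent because they involve disjoint sets of points. By Lemma~\ref{lem:jensen},
\[\Pr[L_{m,n}(\pi)<k]\le\exp\left(-\frac{np_k}{2k}\right)\le\exp\left(-\frac{e^{1-m}q(k)}{2k}\right)\le\exp\left(-\frac{e^{1-m}k}{2m^2}\right)=o(1/k).\]
Hence $\E[L_{m,n}(\pi)]\ge k-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The definition of $\lambda$ says that
\[\log\Gamma(\lambda+1)-\log\Gamma(g)=\lambda\log m.\]
If $m=1$, then $\lambda=g-1$, and Propositions~\ref{prop:upper} and~\ref{prop:lower} give the result. If $m\ge2$, then $\lambda+1>g$, and the mean value theorem gives
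\[\lambda+1-g=\frac{\lambda\log m}{\psi(\xi)}\]
for some $\xi\in(g,\lambda+1)$. Since $\psi(\xi)\to\infty$, the right side is $o(\lambda)$. Thus $\lambda\sim g$ and $\psi(\xi)\sim\log g$, and so $\lambda+1-g\sim g\log m/\log g$. This quantity tends to infinity, while the two propositions give $\E[L_{m,n}(\pi)]=\lambda+O(1)$.
\end{proof}

\section{Concluding Remarks}

Our proof of Theorem~\ref{thm:one}(b) does not use part (a). The original order of deduction can therefore be reversed to give information about the zeroes of $E_m$. Comparing the exact and approximate solutions on the whole interval, we obtain
\[\left|\sum_{i=1}^m\alpha_i^{-1}e^{-\alpha_it}+(m+1)t+\frac{m+1}{m+2}\right|\le e^{-mt}\qquad(m\ge1,\ 0\le t\le1).\]

The weight $e^{mt}$ in Lemma~\ref{lem:max} cannot be replaced by $e^{ct}$ with $c>m$ in the same proof, since $e^{ct}(1-t)^m$ would then increase near $0$. This leaves open whether the exponent in the theorem is best possible.

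\begin{quest}
Is there a $\beta>1$ such that $\lm=m+1-\frac1{m+2}+O(e^{-\beta m})$?
\end{quest}

\end{document}
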